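\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}
\usepackage{amsmath,amssymb}
\newcommand{\w}{\omega}
\newcommand{\der}{\partial}
\newcommand{\vep}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bw}{\boldsymbol{\omega}}

\title{\boldmath String correlators in AdS$_3$ at complex spectral flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{Sphere correlators of the SL(2,$\mathbb R$)-WZW model with integer spectral flow have recently been expressed in terms of unflowed ones. For strings on a quotient of Euclidean AdS$_3$ the spectral flow charges become complex, and the twists carried by different operators need not commute. We solve this more general problem for generic monodromy. Even parity correlators with any number of insertions equal an unflowed correlator at transformed boundary points, times $|\tau|^{-2k}$ and an explicit Gaussian factor, where $\tau$ is an isomonodromic tau function. The normalization, including its dependence on the monodromy, is obtained by computing the classical action. For three-point functions we find closed expressions for both parities. At integer charges they reduce to the formula conjectured by Dei and Eberhardt and proved by Bufalini, Iguri and Kovensky.}

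\begin{document}
\maketitle

\section{Introduction}

Strings on AdS$_3$ with NS-NS flux provide one of the few examples of holography in which the bulk can be studied at finite curvature. The worldsheet theory is the SL(2,$\mathbb R$)-WZW model at level $k$. Its unflowed correlators are those of the $H_3^+$ model \cite{Teschner}, but its spectrum also contains representations with a spectral flow charge $\w\in\mathbb Z$, which describe winding strings \cite{MO}. The corresponding operators are not affine primaries, and for a long time few of their correlators were known.

Building on the Ward identities of \cite{EGG}, Dei and Eberhardt introduced the $y$-basis and conjectured formulas for three- and four-point functions \cite{DE3,DE4}. The three-point formula was proved by Bufalini, Iguri and Kovensky \cite{BIK}, using covering maps and the series identifications of \cite{IK}. The genus-zero problem has now been solved for any number of insertions, by Iguri, Kovensky and Toro \cite{IKT} and by McStay and Seet \cite{MS}, following \cite{MRS}; see also \cite{Beyond}. Both solutions remove the spectral flow by a gauge transformation built from polynomials, and both require integer charges.

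Integer charges only describe global AdS$_3$. On a quotient $H_3/\Lambda$, a string can close up to an element of $\Lambda\subset$ PSL(2,$\mathbb C$). If this element is conjugate to $x\mapsto e^{L}x$, the string carries spectral flow $\w\in L/2\pi i+\mathbb Z$. This is familiar for conical orbifolds \cite{MM} and for the BTZ black hole \cite{HKV}, where all twists commute. For handlebodies and other hyperbolic three-manifolds, considered at the tensionless point in \cite{Eb}, they do not. There is then no rational covering map, and no recursion in $\w$ leads back to the unflowed sector. We are not aware of any computation of these correlators at general $k$.

In this paper we compute them on the sphere. Our results are the $n$-point formula \eqref{main} and the explicit three-point functions \eqref{three}, which hold for complex charges and non-commuting twists. They contain the result of \cite{BIK} as a limit. They also contain information that cannot be inferred from integer charges, namely a factor that is not holomorphically factorized and the coupling to the $B$-field of the quotient.

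Several of our tools come from earlier work. Removing spectral flow by a gauge transformation is the idea of \cite{IKT,MS,MRS}, see also \cite{KSS}. We replace their algebraic transformation by the solution of a Fuchsian system. Twisted Knizhnik-Zamolodchikov (KZ) equations were studied in \cite{dBHO}. That twist fields lead to tau functions \cite{JMU} is known for free fermions and at $c=1$ \cite{SMJ,GIL}, where Barnes functions also appear. The monodromy dependence of $\tau$ was developed in \cite{ILP,BK}. A regularized WZW action for Fuchsian systems with unitary monodromy was studied in \cite{MT}, and we evaluate ours by differentiating with respect to parameters, as was done for Liouville theory in \cite{ZZ}.

The paper is organized as follows. In section \ref{sec:conv} we define the twisted correlators and state the results. Section \ref{sec:proof} contains the proof. We solve the Ward identities and KZ equations in section \ref{sec:ward}, and treat even and odd three-point functions in sections \ref{sec:even} and \ref{sec:odd}. The normalization is derived in section \ref{sec:norm}, and section \ref{sec:integer} deals with integer charges and edge cases. We discuss what remains open in section \ref{sec:disc}.

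\section{Conventions and statement of the results}
\label{sec:conv}

We use the current algebra conventions of \cite{BIK}, with $k>3$. Anti-holomorphic quantities are complex conjugates, except that spins are never conjugated. Thus $|f^{j}|^2=f^j\bar f^{\,j}$.

\subsection{Vertex operators}

For a traceless matrix $\xi$ let $J[\xi]=\xi_{12}J^++2\xi_{11}J^3-\xi_{21}J^-$. The OPE reads
\begin{equation}
J[\xi](z)\,J[\eta](z')\sim-\frac{k\tr(\xi\eta)}{(z-z')^2}+\frac{J\big[[\xi,\eta]\big](z')}{z-z'}\,.
\label{OPE}
\end{equation}
We label boundary points by spinors $v\in\mathbb C^2$, with $\langle u,v\rangle=u^1v^2-u^2v^1$. Unflowed primaries obey $V_j(\lambda v;z)=|\lambda|^{-4j}V_j(v;z)$, and $v=(x,1)$ gives the $x$-basis. The zero mode of $J[\xi]$ acts as $\cD_\xi=(\xi v)\cdot\der_v$. For a matrix function $\xi(z)$ we write $Q[\xi]=\oint\frac{dz}{2\pi i}J[\xi(z)](z)$, with the contour around a given insertion.

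Let $t$ be a local coordinate at the insertion and $\sigma={\rm diag}(1,-1)$. Given $\w\in\mathbb C$ and a frame $K\in$ SL(2,$\mathbb C$), put $g=K\,t^{\w\sigma/2}$. The flowed operator $V_j^\w(v;z)$ is defined by
\begin{equation}
Q[g\eta g^{-1}]\,V^\w_j(v;z)=\Big(\cD_{\eta(0)}+\frac{k\w}{2}\tr\sigma\eta(0)\Big)V^\w_j(v;z)
\label{defV}
\end{equation}
for all $\eta(t)$ holomorphic at $t=0$. We write $V_j^\w(y)$ when $v=(y,1)$. For integer $\w$ and $K=\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)$ this is the $y$-basis operator of \cite{DE3}. In general the currents have monodromy $Ke^{i\pi\w\sigma}K^{-1}$ around the operator, and the columns of $K$ are the two fixed points of the twist. Exchanging them reverses the sign of $\w$, so it is enough to consider $\re\w\geq0$. We allow $\re\w>-1$.

The series identification \cite{IK} is an isomorphism between modules whose charges differ by one unit. Applying spectral flow to it gives, for any $\w$,
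\begin{equation}
V_j^\w(y=0)=\cN(j)\lim_{y\to\infty}|y|^{2(k-2j)}\,V^{\w+1}_{k/2-j}(y)\,.
\label{series}
\end{equation}
Here $\cN(j)=\sqrt{B(j)/B(\frac k2-j)}$, where $B(j)$ is the unflowed two-point coefficient. If $C(j_1,j_2,j_3)$ is the unflowed structure constant, then $\cN(j_3)C(j_1,j_2,\frac k2-j_3)$ is symmetric in the three spins \cite{BIK}.

\subsection{Twisted sectors and Ward identities}

Euclidean AdS$_3$ is the space $H_3$ of positive hermitian $2\times2$ matrices $h$ with $\det h=1$. Fix the spinors
\begin{equation}
u_1=(0,1)\,,\qquad u_2=-(1,1)\,,\qquad u_3=(1,0)\,,\qquad \langle u_c,u_{c+1}\rangle=1\,,
\end{equation}
which represent $x=0,1,\infty$. Choose a triangulation of the worldsheet with vertices $z_1,\dots,z_n$, and a colouring $c(i)\in\mathbb Z_3$ such that every triangle has all three colours. One can always take a triangulated $n$-gon glued to its mirror image. We abbreviate $u_{c(i)}$ to $u_i$. A triangle is positive if its colours increase counterclockwise, and negative otherwise, so that every edge has one triangle of each kind next to it.

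To an edge $e$ joining colours $c$ and $c+1$ we assign a number $s_e\in\mathbb C$. The fields on its two sides are glued by
\begin{equation}
h_-=D_e\,h_+D_e^\dagger\,,\qquad D_eu_c=e^{-i\pi s_e}u_c\,,\qquad D_eu_{c+1}=e^{i\pi s_e}u_{c+1}\,.
\label{glue}
\end{equation}
The $3n-6$ numbers $s_e$ are complex shear coordinates. Any generic PSL(2,$\mathbb C$) monodromy, with a choice of fixed point at each puncture, can be described in this way \cite{FG}.

The monodromy around $z_i$ fixes $u_i$, and is compatible with the charges
\begin{equation}
\w_i=\sum_{e\ni i}s_e+n_i\,,\qquad n_i\in\mathbb Z\,.
\end{equation}
We call $\sum_in_i$ modulo 2 the \emph{parity}. Shifting $s_e$ by an integer does not change the gluing, so for even parity we can and do set all $n_i=0$.

At each vertex we pick a positive base triangle and a branch of $\log t_i$ in it. The edges at $z_i$ are ordered counterclockwise starting from this triangle, and we write $e<e'$ for this order. The frame $K_i$ diagonalizes the monodromy in the base triangle and has second column $u_i$. We assume $\w_i\notin\mathbb Z$ unless stated otherwise, so that this determines $K_i$. We set $g_i=K_it_i^{\w_i\sigma/2}$.

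The Ward identities state that $\sum_iQ_i[\xi]$ vanishes inside correlators. Here $\xi(z)$ is any function that is holomorphic away from the $z_i$, is glued by $\xi_-=D_e\xi_+D_e^{-1}$, and has $g_i^{-1}\xi g_i$ meromorphic at $z_i$. The KZ equations state that $\der_{z_i}$, at fixed $s_e$ and $v_i$, acts as the Sugawara mode $L_{-1}$.

\subsection{The solution}

\paragraph{Even parity $n$-point functions.} Take $t_i=z-z_i$. Let $Y(z)\in$ SL(2,$\mathbb C$) be holomorphic in each triangle, with
\begin{equation}
Y_-=D_eY_+\,,\qquad Y=g_i\,\Phi_i(t_i)\quad\text{near }z_i\,,\qquad \Phi_i\text{ holomorphic}\,.
\label{RH}
\end{equation}
This Riemann-Hilbert problem is solvable for small $s_e$, and hence outside a complex hypersurface in the space of the $z_i$ and $s_e$ \cite{Mal}. We assume that it is solvable. The solution is unique up to a constant right factor, and it obeys a Fuchsian system,
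\begin{equation}
A\equiv Y^{-1}\der Y=\sum_i\frac{A_i}{z-z_i}\,,\qquad A_i=\Phi_i(0)^{-1}\frac{\w_i\sigma}{2}\Phi_i(0)\,,\qquad\sum_iA_i=0\,.
\label{Fuchs}
\end{equation}
Let $\alpha_i,\beta_i$ be the columns of $\Phi_i(0)^{-1}$, and let $H_i=\sum_{l\neq i}\tr(A_iA_l)/z_{il}$. The tau function is defined by
\begin{equation}
d\log\tau=\sum_iH_i\,dz_i+\sum_i\w_i\langle\alpha_i,d_s\beta_i\rangle+\frac{i\pi}{4}\sum_i\sum_{e<e'}\big(s_e\,ds_{e'}-s_{e'}\,ds_e\big)\,,
\label{tau}
\end{equation}
where $d_s$ is taken at fixed $z_i$, and $\tau\to1$ as $s_e\to0$. Up to conventions, this is the extension of the Jimbo-Miwa-Ueno form given in \cite{ILP,BK}. We will show that
\begin{equation}
\Big\langle\prod_{i=1}^nV_{j_i}^{\w_i}(y_i;z_i)\Big\rangle=|\tau|^{-2k}\exp\Big[-\frac{\pi k}{2}\sum_i\sum_{e<e'}\im(\bar s_es_{e'})\Big]\Big\langle\prod_{i=1}^nV_{j_i}(y_i\alpha_i+\beta_i;z_i)\Big\rangle\,.
\label{main}
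\end{equation}
For $n=4$, $\tau$ is the tau function of Painlev\'e VI.

\paragraph{Three-point functions.} Put $z_i=0,1,\infty$, with local coordinates $t_1=z$, $t_2=1-1/z$ and $t_3=1/(1-z)$. The two triangles are the half-planes. The base triangle is the upper one, where $0<\arg t_i<\pi$. For parity $r\in\{0,1\}$ define
\begin{equation}
s=\frac{\w_1+\w_2+\w_3-r}{2}\,,\qquad s_i=s-\w_i\,,
\end{equation}
and assign $s_i$ to the edge opposite to $z_i$, so that $\w_1=s_2+s_3+r$. Since an irreducible triple of monodromies is determined by its traces, this covers all irreducible triples with $\w_i\notin\mathbb Z$. We assume that $s$ and $s_i$ are not negative integers, and define
\begin{equation}
a_1=e^{-i\pi s_3}\,\frac{\Gamma(1+s)\,\Gamma(1+s_2)\,\Gamma(1+s_3)}{\Gamma(1+s_1)\,\Gamma(\w_1)\,\Gamma(1+\w_1)}\quad\text{and cyclic}\,,\qquad\hat y_i=\frac{y_i}{a_i}\,.
\label{ai}
\end{equation}
The result is
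\begin{equation}
\big\langle V_{j_1}^{\w_1}(y_1)V_{j_2}^{\w_2}(y_2)V_{j_3}^{\w_3}(y_3)\big\rangle=C_r\,Z_r(\bw)\,|R_r|^2\prod_{i=1}^3\Big|\frac{a_i}{\w_i}\Big|^{-2j_i}\,.
\label{three}
\end{equation}
Here $C_0=C(j_1,j_2,j_3)$ and $C_1=\cN(j_3)C(j_1,j_2,\frac k2-j_3)$. With $j_{123}=j_1+j_2+j_3$, the $y$-dependence is
\begin{align}
R_0&=\prod_{\rm cyc}\big(1-s_2\hat y_1+s_1\hat y_2+s\,s_3\,\hat y_1\hat y_2\big)^{j_3-j_1-j_2}\,,\label{R0}\\
R_1&=\Big(\sum_i\frac{\w_i}{2}\,\frac{\hat y_i+1}{\hat y_i-1}-\frac12\Big)^{\frac k2-j_{123}}\prod_i(\hat y_i-1)^{-2j_i}\,.\label{R1}
\end{align}
In terms of the Barnes function $G$, the normalization is
\begin{align}
Z_r(\bw)&=|\mathcal G_r|^{-k}\exp\Big[-\pi k\Big(r\im s+\sum_{\rm cyc}\re s_3\,\im\w_2\Big)\Big]\,,\label{Z}\\
\mathcal G_r&=G(1+s)\,G(1+r+s)\prod_{i=1}^3\frac{G(1+s_i)\,G(1+r+s_i)}{G(1+\w_i)^2}\,.
\end{align}

\paragraph{Inputs.} The reduction to the unflowed equations, and the functions $R_r$, follow from the current algebra alone. For the normalization we use the path integral of the $H_3^+$ model \cite{Gaw}. The only property needed is the invariance of the measure under $h\to YhY^\dagger$, which is the usual statement of the affine symmetry. As in \cite{BIK}, the odd sector is normalized through \eqref{series}, with the spins analytically continued. Finally, a twisted correlator depends on the $B$-field of the quotient. The formulas above measure the Wess-Zumino term from a canonical surface $\Pi$, and a given $B$-field contributes the further factor \eqref{Bfield}.

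\section{The proof for complex spectral flow}
\label{sec:proof}

\subsection{Fuchsian systems and $n$-point functions}
\label{sec:ward}

Define a new current by
\begin{equation}
\tilde J[\eta]=J[Y\eta Y^{-1}]-k\tr(A\eta)\,.
\label{Jtilde}
\end{equation}
It is single-valued, by \eqref{RH}. It also satisfies \eqref{OPE}, because expanding the double pole produces the term $-k\tr(A[\xi,\eta])$ in the simple pole.

For $\eta$ holomorphic at $z_i$ we have $Y\eta Y^{-1}=g_i(\Phi_i\eta\Phi_i^{-1})g_i^{-1}$, so that \eqref{defV} applies. The constant term in \eqref{defV} equals $k\tr(A_i\eta(z_i))$ and cancels against the residue of the last term in \eqref{Jtilde}. Hence the $i$-th operator is an unflowed primary of $\tilde J$, located at
\begin{equation}
U_i=\Phi_i(0)^{-1}v_i=y_i\alpha_i+\beta_i\,.
\end{equation}
The functions $\xi$ allowed in the Ward identities are exactly those of the form $Y\eta Y^{-1}$, with $\eta$ rational and with poles only at the $z_i$. For such $\eta$ the residues of $\tr(A\eta)$ add up to zero. The twisted Ward identities are therefore equivalent to the ordinary Ward identities for $\tilde J$.

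We turn to the stress tensor $T=-\frac{1}{2(k-2)}\sum_a:\!J[e_a]J[e^a]\!:$, where $\tr(e_ae^b)=\delta_a^b$. Insert \eqref{Jtilde} into the point-split product, and use
\begin{equation}
{\rm Ad}\big(Y(z)^{-1}Y(z')\big)=1-(z-z')\,{\rm ad}_A+\tfrac12(z-z')^2\big({\rm ad}_A^2-{\rm ad}_{\der A}\big)+\cdots\,.
\end{equation}
The double pole of the $\tilde J\tilde J$ OPE leaves the finite term $-2k\tr A^2$, and the simple pole leaves $-4\tilde J[A]$. The shift in \eqref{Jtilde} adds $2k\tilde J[A]+k^2\tr A^2$. Altogether,
\begin{equation}
T=\tilde T-\tilde J[A]-\frac k2\tr A^2\,.
\end{equation}
We take the residue at $z_i$, and remove the modes $\tilde J_{-1}$ with the Ward identity for $\eta\propto(z-z_i)^{-1}$. The KZ equation for the correlator $F$ becomes
\begin{equation}
\der_{z_i}F\big|_{v}=\bigg[-\frac{1}{k-2}\sum_{l\neq i}\frac{\sum_a\cD^{(i)}_{e_a}\cD^{(l)}_{e^a}}{z_{il}}-\sum_{l\neq i}\frac{\cD^{(l)}_{A_i}+\cD^{(i)}_{A_l}}{z_{il}}-kH_i\bigg]F\,,
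\label{KZ}
\end{equation}
where $\cD^{(l)}$ acts on $U_l$.

Now keep $Y(\infty)$ and the $s_e$ fixed. Then $Y^{-1}\der_{z_i}Y$ is single-valued and vanishes at infinity, and by \eqref{RH} it equals $-A_i/(z-z_i)$. Evaluating this at the insertion points gives
\begin{equation}
\der_{z_i}U_l=-\frac{A_iU_l}{z_{il}}\quad(l\neq i)\,,\qquad\der_{z_i}U_i=-\sum_{l\neq i}\frac{A_lU_i}{z_{il}}\,.
\end{equation}
The second sum in \eqref{KZ} thus accounts for the motion of the $U_l$, and the last term accounts for a factor $\tau^{-k}$. The first sum is the unflowed KZ operator. All steps are reversible, so we conclude that $F$ solves the twisted Ward identities and KZ equations if and only if
\begin{equation}
F=\tau^{-k}\,F_0(U_1,\dots,U_n;z_1,\dots,z_n)\,,
\label{chiral}
\end{equation}
where $F_0$ solves the unflowed ones with the same spins.

The argument only uses $Y$ up to a sign, and it also allows for integer charges with trivial local monodromy. It therefore extends to odd parity by a device used in \cite{IKT}. One writes the identity operator as a limit of $V^1_{k/2}$ by means of \eqref{series}, inserts it at an extra point, and applies \eqref{chiral} with $n+1$ insertions. For $n=3$ we give a direct solution in section \ref{sec:odd}.

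\subsection{Even parity three-point functions}
\label{sec:even}

For $r=0$ we can solve \eqref{RH} explicitly. Take
\begin{equation}
\beta_1=\lambda_1u_1\,,\qquad\alpha_1=\frac{s_2u_3-s_3u_2}{\w_1\lambda_1}\quad\text{and cyclic}\,,
\label{ab}
\end{equation}
with constants $\lambda_i$ to be determined. Then $\langle\alpha_i,\beta_i\rangle=1$, and the symmetric part of $\sum_i\w_i\,\alpha_i\otimes\beta_i$ vanishes. The latter is the condition $\sum_iA_i=0$ for the matrices $A_i$ with eigenvectors $\alpha_i,\beta_i$ and eigenvalues $\pm\w_i/2$.

Let $\psi_i$ be the solution of $\der\psi=-A\psi$ in the upper half-plane with $\psi_i\sim t_i^{\w_i/2}\beta_i$. For a solution $\psi$, the function $\langle\psi,\beta_2\rangle$ has exponents $\pm\w_1/2$ at $0$ and $\pm\w_3/2$ at $\infty$. Its exponents at $1$ are $-\w_2/2$ and $1+\w_2/2$. These add up to one, so the function is hypergeometric:
\begin{equation}
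\langle\psi_1,\beta_2\rangle=\lambda_1\lambda_2\,z^{\w_1/2}(1-z)^{-\w_2/2}\,{}_2F_1(s_2,-s_1;1+\w_1;z)\,.
\end{equation}
Taking $z\to1$ with Gauss's formula, and using $\arg t_2=\pi$ on $(0,1)$, we obtain
\begin{equation}
\langle\psi_1,\psi_2\rangle=\lambda_1\lambda_2\,e^{i\pi\w_2/2}\,\frac{\Gamma(1+\w_1)\Gamma(1+\w_2)}{\Gamma(1+s)\Gamma(1+s_3)}\,.
\label{Gauss}
\end{equation}
The map $z\mapsto1/(1-z)$ permutes the local coordinates, so the cyclic images of \eqref{Gauss} also hold. We require all three brackets to equal 1, which gives
\begin{equation}
\lambda_i^2=a_i/\w_i\,.
\end{equation}
There is then a unique $Y_+\in$ SL(2,$\mathbb C$) with $Y_+^{-1}u_i=\psi_i$.

In the lower half-plane, consider the analogous solutions with $-\pi<\arg t_i<0$. The phase in \eqref{Gauss} is reversed. The brackets are restored to 1 by multiplying the first solution by $e^{i\pi s_3}$, and cyclically for the others. This defines $Y_-$. On $(0,1)$ we then have
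\begin{equation}
Y_-^{-1}u_1=e^{i\pi s_3}\psi_1\,,\qquad Y_-^{-1}u_2=e^{i\pi(s_1-\w_2)}\psi_2=e^{-i\pi s_3}\psi_2\,,
\label{checkglue}
\end{equation}
which is the gluing condition in \eqref{RH}. The columns of $Y^{-1}K_i$ are eigenvectors of the local monodromy. They are therefore Frobenius solutions, and the local condition in \eqref{RH} holds as well.

Finally, \eqref{ab} gives
\begin{equation}
\langle U_1,U_2\rangle=\lambda_1\lambda_2\big(1-s_2\hat y_1+s_1\hat y_2+s\,s_3\,\hat y_1\hat y_2\big)\,.
\label{UU}
\end{equation}
The unflowed three-point function is $C_0\prod_{\rm cyc}|\langle U_1,U_2\rangle|^{2(j_3-j_1-j_2)}$. Inserting \eqref{UU} reproduces \eqref{three} for $r=0$, apart from the factor $Z_0$.

\subsection{Schwarz maps and odd parity three-point functions}
\label{sec:odd}

For $r=1$ the role of the covering map is played by a Schwarz triangle map. Consider the hypergeometric equation for $-\frac12$-differentials with exponents $(1\pm\w_i)/2$, and its solutions $f_i\sim t_i^{(1+\w_i)/2}$. Gauss's formula now gives the Wronskian
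\begin{equation}
f_2\,\der f_1-f_1\,\der f_2=e^{i\pi(1+\w_2)/2}\,\frac{\Gamma(1+\w_1)\Gamma(1+\w_2)}{\Gamma(1+s)\Gamma(1+s_3)}\,.
\end{equation}
Rescale the $f_i$ so that the three cyclic Wronskians equal 1, and define a spinor $\Psi$ by setting $\langle\Psi,u_i\rangle$ equal to the rescaled $f_i$. Then $\langle\der\Psi,\Psi\rangle=1$, so that $\Psi=(\chi,1)/\sqrt{\der\chi}$ for a map $\chi$. The argument leading to \eqref{checkglue} gives $\Psi_-=\pm D_e\Psi_+$. Solving for the rescaling factors, we find
\begin{equation}
K_i^{-1}\chi=a_i\,t_i^{\w_i}\big(1+O(t_i)\big)\,,
\label{Schwarz}
\end{equation}
with $a_i$ as in \eqref{ai}. The square roots of $\der t_i$ introduce a sign in this computation. It does not depend on the charges, and is fixed by $\chi=z$ at $\bw=(1,1,1)$.

To derive the Ward identities we move the $z_i$ to finite positions. This rescales $y_i$ and $a_i$ in the same way. By \eqref{Schwarz},
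\begin{equation}
g_i^{-1}\Psi=t_i^{1/2}\big(p_i+O(t_i)\big)\,,\qquad g_i^{-1}\der\Psi=t_i^{-1/2}\big(\tfrac12p_i+q_i+O(t_i)\big)\,,
\end{equation}
where $p_i=(a_i,1)/\sqrt{a_i\w_i}$ and $q_i=\frac12\w_i\sigma p_i$, so that $\langle q_i,p_i\rangle=1$. Let $p\circ q$ denote the traceless matrix $v\mapsto\frac12(p\langle q,v\rangle+q\langle p,v\rangle)$. For $\sum_ic_i=0$, consider
\begin{equation}
\xi=\sum_i\frac{c_i}{z-z_i}\,\Psi\circ\Psi\,,\qquad\xi'=\Psi\circ\der\Psi-\frac13\sum_i\frac{1}{z-z_i}\,\Psi\circ\Psi\,.
\end{equation}
Both are correctly glued. Both are regular at infinity, where $\Psi$ grows linearly. After conjugation by $g_i^{-1}$ they are holomorphic at $z_i$, with values $c_i\,p_i\circ p_i$ and $p_i\circ q_i+\frac16p_i\circ p_i$.

Now write $(y_i,1)=\mu_i(q_i+X_ip_i)$, that is,
\begin{equation}
X_i=\frac{\w_i}{2}\,\frac{\hat y_i+1}{\hat y_i-1}\,,\qquad\mu_i^2=\frac{a_i}{\w_i}(\hat y_i-1)^2\,,
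\end{equation}
and set $F=f(X_1,X_2,X_3)\prod_i\mu_i^{-2j_i}$. The right-hand side of \eqref{defV} acts on $f$ as $-\der_{X_i}-k$ for $\eta(0)=p_i\circ p_i$, and as $X_i\der_{X_i}+j_i$ for $\eta(0)=p_i\circ q_i$. The Ward identities for $\xi$ say that $f$ depends only on $X=\sum_iX_i$. The one for $\xi'$ then reads
\begin{equation}
\big(X-\tfrac12\big)f'(X)+\big(j_{123}-\tfrac k2\big)f(X)=0\,.
\end{equation}
Hence $f\propto(X-\frac12)^{k/2-j_{123}}$. This proves \eqref{three} for $r=1$, apart from the factor $C_1Z_1$.

\subsection{Normalization}
\label{sec:norm}

At integer charges the normalization can be fixed by lowering the $\w_i$ until they vanish \cite{BIK}. This is impossible here, because integer shifts do not change the monodromy. We use the path integral instead.

\subsubsection{The twisted action}

For a spinor $u$ let $(\phi_u,\gamma_u)$ be Poincar\'e coordinates on $H_3$ with $u$ at infinity and $e^{\phi_u}=u^\dagger h^{-1}u$. The metric is $d\phi_u^2+e^{2\phi_u}|d\gamma_u|^2$, and $b_u=\frac12e^{2\phi_u}d\re\gamma_u\wedge d\im\gamma_u$ is a primitive of the volume form. With $d^2z=d\re z\,d\im z$, the Lagrangian
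\begin{equation}
L_u=\der\phi_u\bar\der\phi_u+e^{2\phi_u}\bar\der\gamma_u\der\bar\gamma_u
\end{equation}
is the $u$-independent kinetic term minus the pull-back of $b_u$. For $\langle u,u'\rangle=\pm1$ one has $e^{\phi_u+\phi_{u'}}=1+|u^\dagger h^{-1}u'|^2$, and
\begin{equation}
b_u-b_{u'}=d\rho_{uu'}\,,\qquad\rho_{uu'}=\tfrac12(\phi_u+\phi_{u'})\,d\arg(u^\dagger h^{-1}u')\,.
\end{equation}

No single $b_u$ is invariant under all the $D_e$. We therefore define the Wess-Zumino term as a volume, which leads to a patchwise formula of the type discussed in \cite{GR}. Draw the graph dual to the triangulation. Let $\Sigma_i$ be its face around $z_i$, with the disc $|t_i|<\vep$ removed. Join the image of $\Sigma_i$ to $u_i$ by geodesics. Similarly, join the image of each dual edge $\tilde e$ to the geodesic between $u_i$ and $u_l$, and the image of each dual vertex to the ideal triangle $(u_1,u_2,u_3)$. The resulting region has signed volume
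\begin{equation}
\mathcal V[h]=\sum_i\int_{\Sigma_i}b_{u_i}-\sum_e\int_{\tilde e}\rho_{u_iu_l}+\sum_{\rm triangles}{\rm vol}(h,u_1,u_2,u_3)\,.
\label{vol}
\end{equation}
Here $\tilde e$ is oriented as part of $\der\Sigma_i$, and the tetrahedra are counted with the orientation of their triangles. To check the second term, take $u_i$ at infinity and $u_l$ at $\gamma=0$. The triangle with third vertex $h$ sweeps out a volume $\frac12\log(1+e^{2\phi}|\gamma|^2)$ per unit of $\arg\gamma$.

The boundary of this region consists of the worldsheet, the cones over the circles $|t_i|=\vep$, and the ideal triangles. The latter are glued by \eqref{glue} into a pleated surface $\Pi$.

Spectral flow is implemented by requiring that $h_i=g_i^{-1}h\,g_i^{\dagger-1}$ be smooth at $z_i$, and inserting $(v_i^\dagger h_i^{-1}v_i)^{-2j_i}$, normalized as in the unflowed theory. Then $\phi_{u_i}=\re(\w_i\log t_i)+\phi_i^0$, where $\phi_i^0=\log(h_i^{-1})_{22}$ is smooth. The action is
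\begin{equation}
S[h]=\lim_{\vep\to0}\bigg\{\frac k\pi\Big(\int\text{kinetic term}-\mathcal V[h]\Big)+k\sum_i\Big(\re\w_i\,\phi_i^0(z_i)+\frac{|\w_i|^2}{2}\log\vep\Big)\bigg\}\,.
\label{action}
\end{equation}
The last sum is local. Its second term removes the divergence, and its first term makes the variational problem well posed, as we now check.

The variation of $\int L_u\,d^2z$ consists of the bulk term $-\int\tr\big(\delta h\,h^{-1}\bar\der(\der h\,h^{-1})\big)d^2z$ and the boundary integral of
\begin{equation}
\Theta_u=\im\big[(\delta\phi_u\,\der\phi_u+e^{2\phi_u}\delta\gamma_u\,\der\bar\gamma_u)\,dz\big]\,.
\label{Theta}
\end{equation}
The boundary terms along the dual graph cancel against the last two terms of \eqref{vol}, since $\mathcal V$ is a volume. On the circle $t_i=\vep e^{i\vartheta}$ only $\der\phi_{u_i}\simeq\w_i/2t_i$ matters, and we get
\begin{equation}
-\tfrac12\re\w_i\int\delta\phi_{u_i}\,d\vartheta\,.
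\label{circle}
\end{equation}
At fixed $s_e$ this cancels against the variation of the local term in \eqref{action}.

Now let the parity be even, and substitute $h=Yh'Y^\dagger$. The boundary conditions say precisely that $h'$ is a smooth map from the sphere to $H_3$. Because $Y$ is holomorphic, the bulk term is the same for $h$ and for $h'$. Integrating along a path from $h'=1$ gives the Polyakov-Wiegmann identity \cite{PW}
\begin{equation}
S[Yh'Y^\dagger]=S_{\rm untwisted}[h']+S_{\rm cl}\,,\qquad S_{\rm cl}=S[YY^\dagger]\,.
\end{equation}
The insertions become $(U_i^\dagger h'^{-1}U_i)^{-2j_i}$, and the measure is invariant. Therefore
\begin{equation}
\Big\langle\prod_iV^{\w_i}_{j_i}(y_i;z_i)\Big\rangle=e^{-S_{\rm cl}}\Big\langle\prod_iV_{j_i}(U_i;z_i)\Big\rangle\,.
\label{PI}
\end{equation}

On a quotient $H_3/\Lambda$ the Wess-Zumino term is $\int h^*B$, where $B$ is a $\Lambda$-invariant primitive of the volume form. We take $B$ to be bounded on $\Pi$. By Stokes' theorem, $\int h^*B$ differs from $\mathcal V$ by $\int_\Pi B$ and by integrals over the cones. The latter are local and belong to the definition of the vertex operators. In this background \eqref{PI} is thus multiplied by
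\begin{equation}
\exp\Big(\frac k\pi\int_\Pi B\Big)\,.
\label{Bfield}
\end{equation}

\subsubsection{The classical action}

We compute the differential of $S_{\rm cl}$. Since $h=YY^\dagger$ solves the equations of motion, only boundary terms contribute.

First move $z_i$ by $\delta z_i$. The variation of $h$ at fixed local coordinates cancels against the local terms, as before. The remaining variation near $z_i$ is $-\delta z_i\,\der h-\delta\bar z_i\,\bar\der h$. By \eqref{Theta}, it contributes the counterclockwise integral of $\im[(\frac12\delta z_i\tr A^2+\delta\bar z_i\,L_{u_i})\,dz]$. The second part cancels against the displacement of the excised disc. Hence
\begin{equation}
\der_{z_i}S_{\rm cl}=\frac k2\operatorname{Res}_{z_i}\tr A^2=kH_i\,,
\label{dz}
\end{equation}
which agrees with \eqref{chiral}.

Next vary the $s_e$ at fixed $z_i$. On the circle around $z_i$, and in each triangle, we have $Y^{-1}u_i\simeq\vep^{\w_i/2}e^{\ell}\beta_i$ and
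\begin{equation}
\phi_{u_i}\simeq\re\w_i\log\vep+2\re\ell+\log|\beta_i|^2\,,\qquad\ell(\vartheta)=\frac{i\w_i\vartheta}{2}-i\pi\sum_{\vartheta_e<\vartheta}s_e\,.
\label{ell}
\end{equation}
Here $\vartheta$ runs over an interval of length $2\pi$ starting in the base triangle, and the edge $e$ meets the circle at $\vartheta_e$. We denote by $\ell_e$ the average of $\ell$ across its jump at $\vartheta_e$. The terms neglected in the circle integrals below are $O(\vep\log\vep)$ or $O(\vep^{1+\re\w_i})$, and vanish in the limit.

Write $\delta Y=\Xi Y$ in each triangle. Across an edge,
\begin{equation}
\Xi_-=D_e(\Xi_++\xi_e)D_e^{-1}\,,\qquad\xi_e=D_e^{-1}\delta D_e\,.
\end{equation}
The boundary terms from the two sides therefore differ by the value of $\Theta_u$ on $\xi_e$. For $\delta h=\xi h+h\xi^\dagger$ with $\xi u=\kappa u$, Eq.~\eqref{Theta} gives
\begin{equation}
\Theta_u=\im\tr(\xi\,\der h\,h^{-1})\,dz+\im\kappa\;d\phi_u\,.
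\label{Noether}
\end{equation}
Orient $e$ from $z_i$, of colour $c$, to $z_l$, of colour $c+1$. We must use $u=u_i$ and $\kappa=-i\pi\delta s_e$ up to the crossing with $\tilde e$, and $u=u_l$ and $\kappa=i\pi\delta s_e$ beyond it. The exact terms in $-\int_e\Theta_u$ leave $\pi\re\delta s_e\,(\phi_{u_i}+\phi_{u_l})$ at the crossing. This cancels against the term $\int_{\tilde e}\rho_{u_iu_l}$, because $\xi_e$ shifts $\arg(u_i^\dagger h^{-1}u_l)$ by $-2\pi\re\delta s_e$. The edge thus contributes
\begin{equation}
-\im\int_e\tr(\xi_e\,\der Y\,Y^{-1})\,dz-\pi\re\delta s_e\,\big(\phi_{u_i}|_{\rm start}+\phi_{u_l}|_{\rm end}\big)
\label{edge}
\end{equation}
to $\frac\pi k\delta S_{\rm cl}$. The two end values jump by opposite amounts across $e$, so we may evaluate them with the averages $\ell_e$.

The integrals in \eqref{edge} can be eliminated. The form $\tr(\Xi\,\der Y\,Y^{-1})dz$ is holomorphic in each triangle. By Cauchy's theorem, the sum of the first terms in \eqref{edge} equals the imaginary part of its counterclockwise integral over all the circles. There, \eqref{RH} gives
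\begin{equation}
\tr(\Xi\,\der Y\,Y^{-1})\simeq\frac{\w_i}{2t_i}\big(\delta\w_i\log\vep+2\,\delta\ell+2\langle\alpha_i,\delta\beta_i\rangle\big)\,.
\end{equation}

All contributions to $\frac\pi k\delta S_{\rm cl}$ are now attached to vertices. Dropping the index $i$, they are
\begin{align}
\text{edge integrals:}\quad&\re\Big[\pi\w\,\delta\w\log\vep+2\pi\w\langle\alpha,\delta\beta\rangle+\w\int\delta\ell\,d\vartheta\Big]\,,\nonumber\\
\text{edge ends:}\quad&-\pi\sum_e\re\delta s_e\,\big(\re\w\log\vep+\log|\beta|^2+2\re\ell_e\big)\,,\nonumber\\
\text{circle \eqref{circle}:}\quad&-\re\w\,\Big[\pi\re\delta\w\log\vep+\pi\,\delta\log|\beta|^2+\int\re\delta\ell\,d\vartheta\Big]\,,\nonumber\\
\text{local terms:}\quad&\pi\,\delta\big(\re\w\log|\beta|^2\big)+\pi\re(\bar\w\,\delta\w)\log\vep\,.
\end{align}
Since $\sum_e\delta s_e=\delta\w$, the terms with $\log\vep$ and $\log|\beta|^2$ cancel. What remains is
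\begin{equation}
2\pi\re\big(\w\langle\alpha,\delta\beta\rangle\big)-\im\w\int\im\delta\ell\,d\vartheta-2\pi\sum_e\re\delta s_e\,\re\ell_e\,.
\end{equation}
From \eqref{ell} we have
\begin{equation}
\int\im\delta\ell\,d\vartheta=\pi\sum_e(\vartheta_e-\pi)\re\delta s_e\,,\qquad\re\ell_e=-\frac{\vartheta_e}{2}\im\w+\pi\sum_{e'<e}\im s_{e'}+\frac\pi2\im s_e\,.
\end{equation}
The angles drop out, as they must, and we arrive at
\begin{equation}
\frac1k\,\delta S_{\rm cl}=2\re\sum_i\w_i\langle\alpha_i,\delta\beta_i\rangle+\pi\sum_i\sum_{e<e'}\big(\im s_{e'}\re\delta s_e-\im s_e\re\delta s_{e'}\big)\,.
\label{ds}
\end{equation}

When $s_e\to0$ along a generic ray, $Y$ tends to a constant. The tetrahedra in \eqref{vol} then cancel in pairs, and $S_{\rm cl}\to0$. The space of allowed parameters is connected, since we have only removed complex hypersurfaces from it. Comparing \eqref{dz} and \eqref{ds} with \eqref{tau}, we conclude that
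\begin{equation}
S_{\rm cl}=2k\log|\tau|+\frac{\pi k}{2}\sum_i\sum_{e<e'}\im(\bar s_es_{e'})\,.
\end{equation}
This also shows that the holomorphic form \eqref{tau} is closed, since its real part is exact. Together with \eqref{PI}, it proves \eqref{main}.

\subsubsection{Three-point structure constants}

Let $r=0$, and define
\begin{equation}
P_{\bw}=G(1+s)\prod_{i=1}^3\frac{G(1+s_i)}{G(1+\w_i)}\,,
\end{equation}
so that $\mathcal G_0=P_{\bw}^2$. By \eqref{ab}, $\sum_i\w_i\langle\alpha_i,\delta\beta_i\rangle=\sum_{\rm cyc}s_3\,\delta\log(\lambda_1\lambda_2)$. Inserting \eqref{Gauss}, this equals
\begin{equation}
s\,\delta\log\Gamma(1+s)+\sum_i\big[s_i\,\delta\log\Gamma(1+s_i)-\w_i\,\delta\log\Gamma(1+\w_i)\big]-\frac{i\pi}{2}\sum_{\rm cyc}s_3\,\delta\w_2\,.
\end{equation}
The Barnes function obeys $d\log G(1+x)=x\,d\log\Gamma(1+x)+(\text{const}-x)\,dx$. Moreover $s+\sum s_i=\sum\w_i$ and $s^2+\sum s_i^2=\sum\w_i^2$. The Gamma functions therefore add up to $\delta\log P_{\bw}$.

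At $z_1$ the edge with $s_2$ precedes the edge with $s_3$. The remaining terms of \eqref{ds} are then
\begin{equation}
\pi\sum_{\rm cyc}\big[\im(s_3\,\delta\w_2)+\im s_3\re\delta s_2-\im s_2\re\delta s_3\big]=\pi\,\delta\sum_{\rm cyc}\re s_3\,\im\w_2\,.
\end{equation}
Since $P_{\bw}=1$ at $\bw=0$, we obtain $e^{-S_{\rm cl}}=Z_0(\bw)$.

Now let $r=1$, set all $y_i=0$, and apply \eqref{series} to the third operator. Let $e_3=(0,0,1)$. The even correlator on the right-hand side has charges $\bw'=\bw+e_3$ and edge parameters $(s_1+1,s_2+1,s_3)$, which define the same gluing. Up to signs, its coefficients \eqref{ai} are
\begin{equation}
a_1'=a_1\frac{(1+s)(1+s_2)}{1+s_1}\,,\quad a_2'=a_2\frac{(1+s)(1+s_1)}{1+s_2}\,,\quad a_3'\w_3'=\frac{a_3}{\w_3}(1+s)(1+s_1)(1+s_2)\,.
\end{equation}
We insert these into the even formula and take $y_3\to\infty$. The powers of $1+s_1$ and $1+s_2$ cancel, leaving
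\begin{equation}
C_1\,Z_0(\bw+e_3)\,\Big|\frac{a_3}{\w_3}\Big|^{k}\,|1+s|^{k-2j_{123}}\prod_i\Big|\frac{a_i}{\w_i}\Big|^{-2j_i}\,.
\end{equation}
Since $|R_1|^2=|1+s|^{k-2j_{123}}$ at $y_i=0$, it follows that $Z_1(\bw)=Z_0(\bw+e_3)\,|a_3/\w_3|^k$. Finally, $G(1+x)=\Gamma(x)G(x)$ implies
\begin{equation}
a_3=e^{-i\pi s_2}\,\frac{P_{\bw+e_3}}{P_{\bw-e_3}}\,,\qquad\mathcal G_1=\w_3\,P_{\bw+e_3}P_{\bw-e_3}\,.
\label{aP}
\end{equation}
Using also $\im(\w_1+\w_3-s_2)=\im s$, we obtain \eqref{Z}. This completes the proof of \eqref{three}.

The constant $Z_1$ is overdetermined, which provides a check. Lowering $\w_3$ instead of raising it gives $Z_1(\bw)=Z_0(\bw-e_3)\,|a_3\w_3|^{-k}$. By \eqref{aP} and $\im(\w_2+s_2)=\im s$, this is again \eqref{Z}. The result is also cyclically symmetric, so all six series identifications agree. They would not agree without the exponential factor in $Z_0$.

\subsection{Integer charges and edge cases}
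\label{sec:integer}

The expression \eqref{three} is continuous at positive integer charges for which $s$ and the $s_i$ are non-negative integers. The exponential in \eqref{Z} is then equal to 1, and $P_{\bw}$ is the number introduced in \cite{DE3}, up to its phase.

For even parity, the four coefficients in \eqref{UU} equal $P_{\bw\pm e_1\pm e_2}/P_{\bw}$ up to signs. Hence $\langle U_1,U_2\rangle$ becomes the ratio $X_{12}/X_\emptyset$ of \cite{DE3,BIK}, and $Z_0=|X_\emptyset|^{-2k}$. For odd parity, $\chi$ becomes the rational covering map, and \eqref{R1} is the solution found in \cite{BIK}. The constants agree as well, since both sets obey \eqref{series}. In particular, the Barnes functions of \cite{DE3} are explained as the exponential of a classical action.

The even edge case $\w_3=\w_1+\w_2$ needed a separate treatment in \cite{BIK}. Here it is the regular point $s_3=0$. The three factors in \eqref{R0} become
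\begin{gather}
1-\frac{\w_1!\,\w_2!}{\w_3!}\big(y_1-(-1)^{\w_2}y_2\big)\,,\qquad
1+(-1)^{\w_1}\frac{(\w_3-1)!}{(\w_1-1)!\,\w_2!}\,y_3+(-1)^{\w_3}y_2y_3\,,\nonumber\\
1-(-1)^{\w_1}\frac{(\w_3-1)!}{\w_1!\,(\w_2-1)!}\,y_3+(-1)^{\w_1}y_1y_3\,,
\end{gather}
in agreement with \cite{BIK}, including all signs.

The odd edge case is the limit $\epsilon=1+s_3\to0$. At fixed $y_i$, the quantities $\mathcal G_1$, $a_3$, $1/a_1$, $1/a_2$ and $X-\frac12$ are all of order $\epsilon$. The total power of $|\epsilon|$ in \eqref{three} is
\begin{equation}
-k+2(j_1+j_2-j_3)+4j_3+(k-2j_{123})=0\,,
\end{equation}
so the limit is finite.

For $n>3$ and trivial monodromy, the M\"obius transformations $Y(z)$ are rational in $z$. Acting on a constant boundary point they give the pencil of maps of \cite{IKT}, and \eqref{chiral} reduces to the even parity solution obtained there and in \cite{MS}.

\section{Discussion}
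\label{sec:disc}

We have extended the solution of the spectrally flowed sector from integer charges to complex charges with non-commuting twists. Even parity correlators on the sphere are given by \eqref{main} for any number of insertions, and three-point functions of both parities by \eqref{three}. Together with \eqref{Bfield}, these formulas give the worldsheet couplings of winding strings on hyperbolic three-manifolds, exactly in $k$.

The objects that appear at integer charges are special cases of classical ones. Covering maps become Schwarz maps, and the pencil becomes the solution of a Fuchsian system. The determinant that multiplies the unflowed correlator becomes the isomonodromic tau function.

Some cases are not covered. For odd parity and $n>3$ we have reduced the Ward identities and KZ equations to unflowed ones, but we have not computed the constant. We have also assumed that \eqref{RH} is solvable. This excludes the zeros of $\tau$, as well as the integer edge cases with $n>3$ treated in \cite{IKT,MS}. Parabolic twists appear only as limits of our formulas.

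To obtain string amplitudes on a given quotient, one must still project onto invariant states, sum over the twists in the given conjugacy classes, and integrate over the $y_i$ and the worldsheet moduli. It would also be interesting to study factorization. For $n=4$, the tau function has an expansion in which the intermediate monodromy exponent is summed over integer shifts \cite{GIL}. It is natural to ask whether these shifts organize the spectral flow sectors exchanged between twisted strings.

\end{document}
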